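\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{The Field-Size Bound $q\geq N$ for Multicast to $N$ Receivers is Tight in Characteristic Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine the field size needed in the worst case for linear network coding in characteristic two. Jaggi et al.\ showed that an acyclic multicast network with $N$ receivers can be solved over any field with at least $N$ elements. The published lower bounds are of order $\sqrt{N}$, and the upper bound has been believed to be loose. We show that it is exact. For every $N=2^m$, we give an explicit network of rate $m+1$ that can be solved over $\F_{2^t}$ if and only if $2^t\geq N$. The converse also covers vector-linear codes and all other additive codes on $t$-bit symbols. For general $N$, this fixes the worst-case symbol length to within one bit, and shows that the field size which guarantees a solution is $\Theta(N)$. A second network, also with $N=2^m$ receivers, can be solved over every field of odd characteristic, but over no binary field with fewer than $N$ elements. Finally, for each fixed $q=2^k$, we prove that deciding solvability over $\F_q$ is NP-complete for networks with $2q+1$ receivers. All three networks are built from parity-check matrices with prescribed zeros, as are the streaming codes of Krishnan, Shukla and Kumar.
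\end{abstract}

\section{Introduction}

Live video, software distribution and replicated storage all call for one message to be delivered to many receivers across a shared network. If intermediate nodes may combine the symbols that they receive, every receiver can be served at the rate of the smallest min-cut \cite{ACLY}. Linear combinations over a large enough finite field suffice for this \cite{LYC}. The size of the field sets the cost of arithmetic at each node, the length of the coding vectors in packet headers, and the smallest unit of data that can be sent. How large the field must be is therefore one of the oldest questions in network coding.

\subsection{Binary vs.\ Arbitrary Alphabets}

Packets are strings of bits, so implementations work in a field $\F_{2^t}$ or, more generally, with $\F_2$-linear maps on $t$-bit symbols. A designer usually fixes $t$ before the topology is known, and needs a value that works for every network with $N$ receivers.

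A multicast network that can be solved over one field may fail to be solvable over a larger one \cite{SYLL}. Hence there are two thresholds attached to a network: the smallest field size $q_{\min}$ for which it has a solution, and the largest field size $q^*_{\max}$ for which it has none. A guarantee that holds for all sufficiently large fields is an upper bound on $q^*_{\max}$. This paper is about $q^*_{\max}$ and about the symbol length $t$.

\subsection{From Erasure Patterns to Receivers}

A related problem is the design of low field-size streaming codes by Krishnan, Shukla and Kumar \cite{KSK}. They express the recovery requirements as independence conditions on the columns of a single parity-check (p-c) matrix, some of whose entries are fixed to zero. Two devices then control the field size in their general construction.
\begin{itemize}
\item Each burst gives a determinant of degree at most one in every free entry, and the Combinatorial Nullstellensatz is applied to the product of these determinants.
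\item The zeros are placed so that the coefficients of a harmful dependency are forced to lie in a subfield. An entry chosen outside the subfield then rules out the dependency, at the price of a field extension.
\end{itemize}

Our converse resembles the second device. A receiver plays the role of an erasure pattern. We place the zeros so that, whatever the free entries are, a pattern fails exactly when a certain combination with coefficients in $\F_2$ vanishes. A solution must then contain $m$ elements, each outside the $\F_2$-span of the previous ones. Each element doubles the field size, and it also doubles the number of receivers.

\subsection{A Brief History of Field-Size Bounds}

Let $h$ denote the rate. Koetter and M\'edard \cite{KM} showed that $q>hN$ suffices. This was reduced to $q>N$ by Ho et al.\ \cite{Ho} and to $q\geq N$ by Jaggi et al.\ \cite{Jaggi}. In the other direction, Feder, Ron and Tavory \cite{FRT} and Rasala Lehman and Lehman \cite{LL} gave networks that need an alphabet of size $\Omega(\sqrt N)$. Fragouli and Soljanin \cite{FS} showed that this is the right order when $h=2$.

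Sun, Yin, Li and Long \cite{SYLL} gave a further family with $q_{\min}=\Omega(\sqrt N)$, as well as a network that is solvable over $\F_7$ and not over $\F_8$. The dependence on the field was studied further in \cite{SLL}. Vector-linear codes can use much smaller alphabets than scalar codes on particular networks \cite{EW}, and field sizes for generalized combination networks remain under study \cite{ZF}. Anderson et al.\ \cite{Anderson} record the belief that the bound in terms of $N$ is not tight. They also pose the problem of understanding which fields of size between $q_{\min}$ and $N$ admit a solution. To our knowledge, no published lower bound exceeds the order $\sqrt N$, even for binary fields.

Deciding solvability over a given field is NP-hard \cite{LL}. The reduction is from graph coloring and uses one receiver per edge. Harvey, Karger and Yekhanin \cite{HKY} found a sharp field-size threshold for the related problem of simultaneous matrix completion. In that problem, numerical entries may be prescribed, whereas a network prescribes only zeros. Lower bounds for matrices with prescribed zeros also arise for maximally recoverable codes \cite{GGY}. Table~\ref{tab:bounds} summarizes the bounds.

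\begin{table}[t]
\centering
\begin{tabular}{||l|c|c|l||}
\hline\hline
Reference & Receivers & Rate & Statement\\
\hline\hline
Jaggi et al.\ \cite{Jaggi} & $N$ & any & every $q\geq N$ suffices\\ \hline
Fragouli and Soljanin \cite{FS} & $N$ & $2$ & $q=O(\sqrt N)$ suffices\\ \hline
\cite{FRT,LL} & $N$ & $2$ & $q=\Omega(\sqrt N)$ can be necessary\\
\hline\hline
Construction A (present paper) & $N=2^m$ & $m+1$ & solvable over $\F_{2^t}$ iff $2^t\geq N$\\ \hline
Construction B (present paper) & $N=2^m$ & $N$ & solvable over $\F_q$ iff $q$ is odd or $q\geq N$\\ \hline
Construction C (present paper) & $2q+1$ & unbounded & solvability over $\F_q$, $q=2^k$, is NP-complete\\
\hline\hline
\end{tabular}
\caption{Field-size results for acyclic multicast networks.}
\label{tab:bounds}
\end{table}

\subsection{Contributions of the Present Paper}

We show that the requirement ``no set in a given family has sum zero'' can be imposed by a multicast network, using one receiver per set and one more receiver. Three explicit constructions follow.

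Construction A proves that the bound of \cite{Jaggi} is exact for binary fields whenever $N$ is a power of two, and that vector-linear coding does not help in the worst case. For example, a network of rate $9$ with $256$ receivers already needs $8$-bit symbols. At rate $2$, symbols of this length serve more than $32{,}000$ receivers \cite{FS}. Construction B has $q_{\min}=3$ and $q^*_{\max}=N/2$, while every network has $q^*_{\max}<N$. Construction C shows that, in characteristic two, the problem passes from always solvable at $q$ receivers to NP-complete at $2q+1$ receivers.

These results have three limits. When $N$ is not a power of two, the worst-case symbol length is determined only to within one bit. Constructions A and B are solvable over small fields of odd characteristic, so they give no new lower bound on $q_{\min}$ when the characteristic may be chosen freely. Lastly, we make no claim about codes that are not additive.

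Section~\ref{sec:prelim} contains notation and the results that we quote. Section~\ref{sec:framework} describes the model, turns p-c matrices into networks, and derives the zero-sum condition. Sections~\ref{sec:A}--\ref{sec:C} present the three constructions. The proof for Construction C is given in the appendix.

\section{Determinants and Zero-Sum Sets}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and $[0:n]=\{0,\ldots,n\}$. Logarithms are to base $2$. For a matrix $H$ and a set $E$ of columns, $H(:,E)$ is the submatrix formed by these columns. For a finite abelian group $A$ and a prime $p$, we set $A[p]=\{x\in A: px=0\}$, which is a vector space over $\F_p$. Given $x_1,\ldots,x_n\in A$ and $S\subseteq[n]$, we put
\[
x_S=\sum_{i\in S}x_i .
\]

\subsection{Preliminaries}

\begin{lem}[Combinatorial Nullstellensatz \cite{Alon}]\label{lem:null}
A non-zero polynomial over $\F_q$ whose degree in each variable is less than $q$ is non-zero at some point with coordinates in $\F_q$.
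\end{lem}

\begin{lem}[Olson \cite{Olson}]\label{lem:olson}
Let $p$ be a prime and let $x_1,\ldots,x_n\in\F_p^t$. If $n>t(p-1)$, then $x_S=0$ for some non-empty $S\subseteq[n]$.
\end{lem}

For $p=2$, Lemma~\ref{lem:olson} says only that $t+1$ vectors in $\F_2^t$ are linearly dependent. This is the only case needed for our results in characteristic two.

\section{A Coding Framework for Multicast and its P-C Matrix Description}\label{sec:framework}

\subsection{A Coding Framework for Multicast}

A \emph{multicast network} of rate $h$ is a finite directed acyclic multigraph with a source $s$ and $N$ receivers, such that there are $h$ edge-disjoint paths from $s$ to each receiver. Each edge carries one symbol.

\begin{defn}[Additive code]
Let $A$ be a finite abelian group with $|A|\geq2$. The source holds a message in $A^h$. In an \emph{additive code} over $A$, each edge leaving $s$ carries the image of the message under a homomorphism $A^h\to A$. Every other edge carries a sum of endomorphisms of $A$ applied to the symbols entering its tail. The code is a \emph{solution} if the symbols entering each receiver determine the message.
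\end{defn}

A scalar linear code over $\F_q$ is the case in which $A=\F_q$ and all the maps are $\F_q$-linear. We call a network \emph{solvable over $\F_q$} if it has a scalar linear solution over $\F_q$. Vector-linear codes are additive, with $A=\F_q^t$, and so are linear codes over finite rings and modules. The upper bound with which we compare is the following.

\begin{thm}[Jaggi et al.\ \cite{Jaggi}]\label{thm:jaggi}
A multicast network with $N$ receivers is solvable over $\F_q$ for every prime power $q\geq N$.
\end{thm}

\subsection{Networks Derived from a P-C Matrix}

\begin{defn}[Design]
A \emph{design} consists of a set of $h$ rows, a finite set of columns, a non-empty set $Z_j$ of rows for each column $j$, and $N$ sets $E_1,\ldots,E_N$ of $h$ columns each. We call $Z_j$ the \emph{support} of $j$, and the sets $E_\ell$ the \emph{patterns}. Each pattern must be \emph{matchable}: its columns can be assigned distinct rows, with column $j$ assigned a row in $Z_j$.
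\end{defn}

A \emph{realization} of a design over $\F_q$ is a matrix $H$ over $\F_q$ such that $H_{i,j}=0$ whenever $i\notin Z_j$, and every $H(:,E_\ell)$ is non-singular. Equivalently, $H$ is a p-c matrix with the prescribed zeros whose code corrects the erasure patterns $E_1,\ldots,E_N$.

If the permitted entries are regarded as variables, each $\det H(:,E_\ell)$ is a non-zero polynomial of degree at most one in each variable. Lemma~\ref{lem:null}, applied to their product as in \cite{KSK}, gives a realization whenever $q>N$.

The \emph{network of a design} is obtained as follows.
\begin{itemize}
\item For each row $i$, there is a node $r_i$ and an edge $s\to r_i$.
\item For each column $j$, there are nodes $c_j,c_j'$, an edge $c_j\to c_j'$, and edges $r_i\to c_j$ for all $i\in Z_j$.
\item For each pattern $E_\ell$, there is a receiver with an incoming edge from $c_j'$ for every $j\in E_\ell$.
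\end{itemize}
A matching of $E_\ell$ gives $h$ edge-disjoint paths to its receiver. We thus have a multicast network of rate $h$ with $N$ receivers.

\begin{lem}\label{lem:network}
If the network of a design has an additive solution over $A$, then there are endomorphisms $H_{i,j}$ of $A$, for $i\in Z_j$, such that for every pattern $E$ the map
\begin{equation}\label{eq:obs}
A^h\to A^E,\qquad (u_i)_i\ \mapsto\ \Big(\sum_{i\in Z_j}H_{i,j}(u_i)\Big)_{j\in E}
\end{equation}
is injective. The network is solvable over $\F_q$ iff the design has a realization over $\F_q$.
\end{lem}

\begin{proof}
Take a solution, and let $u_i$ be the symbol on the edge $s\to r_i$. All other symbols are functions of $u=(u_i)_i$. Hence the map from the message to $u$ is injective, and since both lie in $A^h$, it is a bijection. The only edge entering $r_i$ carries $u_i$. The edge $c_j\to c_j'$ therefore carries $\sum_{i\in Z_j}H_{i,j}(u_i)$ for some endomorphisms $H_{i,j}$. The receiver of $E$ recovers $u$ from a function of the right side of \eqref{eq:obs}, so this map is injective.

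For a scalar linear code, the $H_{i,j}$ are scalars, and injectivity means that $H(:,E)$ is non-singular. Conversely, given a realization, let $s\to r_i$ carry the $i$-th message symbol, let $c_j$ form the combination given by column $j$, and let all other nodes forward.
\end{proof}

\subsection{The Arrow Design}\label{sec:arrow}

Let $\cF$ be a family of non-empty subsets of $[n]$. The \emph{arrow design} of $\cF$ has rows $[0:n]$, and is defined in four steps.
\begin{itemize}
\item \textit{Step-a}: For $i\in[0:n]$, add a column $e_i$ with support $\{i\}$.
\item \textit{Step-b}: For $i\in[n]$, add a column $z_i$ with support $\{0,i\}$. We call its entry in row $0$ $\alpha_i$, and its entry in row $i$ $\beta_i$.
\item \textit{Step-c}: Add a column $y$ with support $[n]$. We call its entry in row $i$ $\gamma_i$.
\item \textit{Step-d}: Take as patterns
\begin{align*}
E_\emptyset&=\{e_0,z_1,\ldots,z_n\},\\
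E_S&=\{y\}\cup\{z_i:i\in S\}\cup\{e_i:i\in[n]\setminus S\},\qquad S\in\cF.
\end{align*}
\end{itemize}
To match $E_\emptyset$, assign to each column the row with the same index. To match $E_S$, pick $i\in S$, assign row $0$ to $z_i$ and row $i$ to $y$, and assign to each remaining column the row with the same index.

We denote the network of this design by $\cN(\cF)$. It has rate $n+1$ and $|\cF|+1$ receivers.

\begin{example}
For $n=3$, with the columns in the order $e_0,e_1,e_2,e_3,z_1,z_2,z_3,y$, the p-c matrix is
\[
H=\left[\begin{array}{cccc|ccc|c}
*&0&0&0&\alpha_1&\alpha_2&\alpha_3&0\\
0&*&0&0&\beta_1&0&0&\gamma_1\\
0&0&*&0&0&\beta_2&0&\gamma_2\\
0&0&0&*&0&0&\beta_3&\gamma_3
\end{array}\right].
\]
The pattern $E_\emptyset$ gives a triangular matrix, and forces $\beta_1\beta_2\beta_3\neq0$. In the pattern $E_{\{1,3\}}$, the column $e_2$ eliminates row $2$. Up to sign, the remaining determinant is
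\[
\beta_1\beta_3\left(\frac{\gamma_1\alpha_1}{\beta_1}+\frac{\gamma_3\alpha_3}{\beta_3}\right).
\]
The ratio $\gamma_i\alpha_i/\beta_i$ is the same in every pattern in which it occurs, and it always occurs with coefficient $1$. No choice of the free entries can change this.
\end{example}

\subsection{Consequent Requirement on the Free Entries}

We say that $x_1,\ldots,x_n$ satisfy \textbf{Condition Z} for $\cF$ if
\[
x_S\neq0\qquad\text{for all }S\in\cF.
\]

\begin{thm}\label{thm:arrow}
Let $\cF$ be a family of non-empty subsets of $[n]$.
\begin{enumerate}
\item If $\cN(\cF)$ has an additive solution over $A$, and the prime $p$ divides $|A|$, then some $x_1,\ldots,x_n\in A[p]$ satisfy Condition Z.
\item $\cN(\cF)$ is solvable over $\F_q$ iff some $x_1,\ldots,x_n\in\F_q$ satisfy Condition Z.
\item In any realization over $\F_q$, every $\beta_i$ is non-zero, and the elements $x_i=-\gamma_i\alpha_i/\beta_i$ satisfy Condition Z.
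\end{enumerate}
\end{thm}

\begin{proof}
Take endomorphisms as in Lemma~\ref{lem:network}. On the input $u=(u_0,\ldots,u_n)$, the column $z_i$ gives $\alpha_i(u_0)+\beta_i(u_i)$, the column $y$ gives $\sum_{i=1}^n\gamma_i(u_i)$, and the column $e_i$ gives a homomorphic image of $u_i$.

Suppose that $\beta_i(\eta)=0$. The input with $u_i=\eta$ and all other coordinates zero then gives zero on every column of $E_\emptyset$. By injectivity, $\eta=0$. Hence each $\beta_i$ is an automorphism of $A$.

Fix an element $\xi\in A$ of order $p$, and define
\[
\eta_i=-\beta_i^{-1}(\alpha_i(\xi)),\qquad x_i=\gamma_i(\eta_i).
\]
Each $x_i$ is a homomorphic image of $\xi$, and so lies in $A[p]$. For $S\in\cF$, consider the non-zero input
\[
u_0=\xi,\qquad u_i=\eta_i\ \ (i\in S),\qquad u_i=0\ \ (i\in[n]\setminus S).
\]
It gives zero on $z_i$ for $i\in S$, zero on $e_i$ for $i\in[n]\setminus S$, and $x_S$ on $y$. As the map \eqref{eq:obs} is injective for $E_S$, we have $x_S\neq0$. This proves 1). The same argument with $A=\F_q$ and $\xi=1$ proves 3), and with it the necessity in 2).

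For sufficiency in 2), let $x_1,\ldots,x_n\in\F_q$ satisfy Condition Z. Set $\alpha_i=-x_i$ and $\beta_i=\gamma_i=1$, and let the entry of each $e_i$ be $1$. The matrix $H(:,E_\emptyset)$ is triangular with unit diagonal. If an input $u$ gives zero on all the columns of $E_S$, then $u_i=x_iu_0$ for $i\in S$ and $u_i=0$ for $i\in[n]\setminus S$. The column $y$ now gives $x_Su_0=0$. Thus $u_0=0$, and so $u=0$. Hence $H$ is a realization.
\end{proof}

\begin{remark}
In characteristic two, Condition Z asks for a linear map on $\F_2^n$ whose kernel avoids the indicator vectors of the sets in $\cF$. This is the critical problem of Crapo and Rota \cite{CR} for a binary matroid. The content of Theorem~\ref{thm:arrow} is that a multicast network can impose this condition at a cost of one receiver per vector.
\end{remark}

\section{Logarithmic-Rate Construction A: for $N=2^m$}\label{sec:A}

Let $m\geq1$. Construction A is the network $\cN(\cF)$ with $n=m$, where $\cF$ consists of all the non-empty subsets of $[m]$. It has rate $m+1$ and exactly $N=2^m$ receivers.

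\begin{thm}\label{thm:A}
The following hold for Construction A.
\begin{enumerate}
\item If it has an additive solution over a group $A$ of even order, then $N$ divides $|A|$.
\item For a prime $p$, it is solvable over $\F_{p^t}$ iff $t(p-1)\geq m$.
\end{enumerate}
In particular, it is solvable over $\F_{2^t}$ iff $2^t\geq N$.
\end{thm}

\begin{proof}
For 1), Theorem~\ref{thm:arrow} gives $x_1,\ldots,x_m\in A[2]$ with $x_S\neq0$ for every non-empty $S$. These elements are linearly independent over $\F_2$. They generate a subgroup of $A$ of order $2^m$, so $2^m$ divides $|A|$.

For 2), identify the additive group of $\F_{p^t}$ with $\F_p^t$. If $m>t(p-1)$, Condition Z cannot be met, by Lemma~\ref{lem:olson}. If $m\leq t(p-1)$, choose $x_1,\ldots,x_m$ from a basis of $\F_p^t$, using each basis vector at most $p-1$ times. In any non-empty sum, some basis vector has a coefficient between $1$ and $p-1$, so the sum is non-zero. Theorem~\ref{thm:arrow} now gives the claim.
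\end{proof}

We introduce three worst-case quantities, taken over all multicast networks with $N$ receivers and any rate.
\begin{itemize}
\item $t_{\rm sc}(N)$ is the least $t\geq1$ such that every such network is solvable over $\F_{2^t}$.
\item $t_{\rm add}(N)$ is the least $t\geq1$ such that every such network has an additive solution over some group of order $2^t$.
\item $Q(N)$ is the largest prime power $q$ such that some such network is not solvable over $\F_q$.
\end{itemize}

\begin{cor}\label{cor:main}
For every $N\geq4$,
\[
\lfloor\log N\rfloor\ \leq\ t_{\rm add}(N)\ \leq\ t_{\rm sc}(N)\ \leq\ \lceil\log N\rceil
\qquad\text{and}\qquad
\frac N4<Q(N)<N .
\]
If $N$ is a power of two, then $t_{\rm add}(N)=t_{\rm sc}(N)=\log N$.
\end{cor}

\begin{proof}
The upper bounds follow from Theorem~\ref{thm:jaggi}. For the lower bounds, let $m=\lfloor\log N\rfloor\geq2$. Take Construction A, and repeat a pattern until there are $N$ receivers. By Theorem~\ref{thm:A}, there is no additive solution over a group of order $2^t$ with $t<m$. In particular, the network is not solvable over the field with $2^{m-1}>N/4$ elements.
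\end{proof}

\begin{remark}[Where the degree count is tight]
In characteristic two, the product of the sums in Condition Z is the Moore determinant:
\[
\prod_{\emptyset\neq S\subseteq[m]}x_S=\det\Big[x_i^{2^{j-1}}\Big]_{i,j\in[m]} .
\]
Its degree in each $x_i$ is $2^{m-1}$. Over the field with $2^{m-1}$ elements, this exceeds the limit in Lemma~\ref{lem:null} by exactly one, and the product vanishes at every point.
\end{remark}

\begin{remark}[Characteristics $3$ and $5$]
By Theorem~\ref{thm:A}, Construction A with $m=t(p-1)+1$ is not solvable over $\F_{p^t}$. This field has size $(N/2)^{\theta}$, where $\theta=(\log p)/(p-1)$. We have $\theta>0.79$ for $p=3$ and $\theta>0.58$ for $p=5$. Thus $O(\sqrt N)$ is not sufficient in these characteristics either.
\end{remark}

\begin{remark}[The remaining bit]
Other choices of $\cF$ cannot close the one-bit gap in Corollary~\ref{cor:main}. Indeed, if $|\cF|\leq2^j-2$, then Condition Z can be met in $\F_2^{j-1}$. This is a case of the Bose--Burton theorem \cite{BB}, and has a short proof by induction on $j$.

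The claim is trivial when $\cF$ is empty, which covers $j=1$. Otherwise, a uniformly random vector in $\F_2^n$ has an odd sum on each $S\in\cF$ with probability $1/2$, while the zero vector has an odd sum on none of them. Hence some vector has an odd sum on more than half of the sets. Use it as the first coordinate of the $x_i$. At most $2^{j-1}-2$ sets remain, and the induction applies to them.

So for $q=2^k$, every network $\cN(\cF)$ with fewer than $2q$ receivers is solvable over $\F_q$. We do not know whether this holds for all multicast networks.
\end{remark}

\section{Construction B: Solvable in Every Odd Characteristic}\label{sec:B}

Construction A can be solved over $\F_p$ once $p>\log N$. We now make the contrast between characteristics as large as possible, while keeping the same number of receivers. The idea is to replace the family of all subsets by the supports of the words of a simplex code. For $m=3$, this is the incidence structure behind the Fano and non-Fano matroids, whose dependence on the characteristic was exploited for non-multicast networks in \cite{DFZ}.

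Let $m\geq2$ and $n=2^m-1$.
\begin{itemize}
\item \textit{Step-a}: Identify $[n]$ with the set of non-zero vectors $w\in\F_2^m$.
\item \textit{Step-b}: For each non-zero $a\in\F_2^m$, put $S_a=\{w:a\cdot w=1\}$.
\item \textit{Step-c}: Take the network $\cN(\cF)$, where $\cF=\{S_a:a\neq0\}$.
\end{itemize}
Both the rate and the number $N$ of receivers equal $2^m$.

\begin{thm}\label{thm:B}
Construction B is solvable over $\F_q$ iff $q$ is odd or $q\geq N$. If it has an additive solution over a group $A$ of even order, then $N$ divides $|A|$.
\end{thm}

\begin{proof}
Each $S_a$ has $2^{m-1}$ elements. If $q$ is odd, the choice $x_w=1$ for all $w$ gives $x_{S_a}=2^{m-1}\neq0$ in $\F_q$. Hence the network is solvable over $\F_q$, by Theorem~\ref{thm:arrow}. If $q\geq N$, it is solvable by Theorem~\ref{thm:jaggi}.

Suppose now that there is an additive solution over a group $A$ of even order. By Theorem~\ref{thm:arrow}, some elements $x_w\in A[2]$ satisfy Condition Z. The map
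\[
\varphi:\F_2^m\to A[2],\qquad \varphi(a)=\sum_{w\neq0}(a\cdot w)\,x_w
\]
is $\F_2$-linear, and $\varphi(a)=x_{S_a}\neq0$ for $a\neq0$. It is therefore injective, and its image is a subgroup of $A$ of order $N$. Taking $A=\F_q$ with $q$ even, we obtain $q\geq N$.
\end{proof}

\begin{remark}
The fields over which Construction B fails are exactly $\F_2,\F_4,\ldots,\F_{N/2}$. So $q_{\min}=3$ and $q^*_{\max}=N/2$. By Theorem~\ref{thm:jaggi}, a network with $N$ receivers can fail over no other binary field. Thus the existence of a ternary solution gives no saving at all in the binary symbol length.
\end{remark}

\section{Construction C: NP-Completeness for $N=2q+1$}\label{sec:C}

Fix $q=2^k$ with $k\geq1$, and let $n=k+1$. Any $n$ elements of $\F_q$ have a non-empty subset with sum zero. If Condition Z forbids all but two of the non-empty subsets, then a solution must choose one of these two. We use this choice to represent a Boolean variable. The variables occupy disjoint sets of rows, so that the same receivers can serve all of them at once.

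\subsection{A Normal Form for Formulas}

Start with an instance of 3-SAT in which each clause has three literals. Write every clause twice, so that each variable occurs an even number of times. If a variable has $d$ occurrences, replace them by new variables $v_1,\ldots,v_d$, and add the clauses
\[
\neg v_j\vee v_{j+1},\qquad j\in[d],\quad v_{d+1}=v_1 .
\]
These clauses force all the copies to be equal, so satisfiability is preserved. This device is standard \cite{Tovey}.

Put the original clauses in one class, the new clauses with odd $j$ in a second class, and the new clauses with even $j$ in a third. The resulting formula $\Phi$ has the following properties.
\begin{itemize}
\item \textbf{Property P1}: Each clause involves two or three literals, on distinct variables.
\item \textbf{Property P2}: Each variable belongs to exactly one clause of each of the three classes.
\item \textbf{Property P3}: Each variable occurs both with and without negation.
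\end{itemize}
For a clause $C$, let $V(C)$ be its set of variables. For $v\in V(C)$, put $\iota(v,C)=1$ if $v$ occurs in $C$ without negation, and $\iota(v,C)=2$ otherwise.

\subsection{The Design}

Let $\cF^\circ$ be the family of all non-empty subsets of $[n]$ other than $\{1\}$ and $\{2\}$. It has $2q-3$ members.
\begin{itemize}
\item \textit{Step-a}: For each variable $v$, take a separate copy of the rows and columns of the arrow design of $\cF^\circ$. Denote its rows by $(v,i)$, its columns by $e_{v,i}$, $z_{v,i}$ and $y_v$, and its patterns by $E^v_S$.
\item \textit{Step-b}: For each $S\in\cF^\circ\cup\{\emptyset\}$, declare $\bigcup_vE^v_S$ to be a pattern.
\item \textit{Step-c}: For each clause $C$ with $\ell$ variables, add a column $d_C$ with support $\{(v,\iota(v,C)):v\in V(C)\}$. Also add $\ell-1$ columns $f_{C,1},\ldots,f_{C,\ell-1}$, each with support $\{(v,0):v\in V(C)\}$. Put
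\[
K_C=\{d_C,f_{C,1},\ldots,f_{C,\ell-1}\}\ \cup\bigcup_{v\in V(C)}\Big(\{z_{v,\iota(v,C)},\,y_v\}\cup\{e_{v,i}:3\leq i\leq n\}\Big).
\]
\item \textit{Step-d}: For each of the three classes, declare the union of the sets $K_C$ over the clauses of that class to be a pattern.
\end{itemize}
There are $(2q-2)+3=2q+1$ patterns.

\begin{thm}\label{thm:C}
Let $q$ be a fixed power of two. The steps above define a design, and its network is solvable over $\F_q$ iff $\Phi$ is satisfiable. Consequently, it is NP-complete to decide whether a multicast network with $2q+1$ receivers is solvable over $\F_q$.
\end{thm}

\begin{proof}
See Appendix~\ref{app:C}.
\end{proof}

For instance, solvability over $\F_2$ is NP-complete for networks with five receivers. In view of Theorem~\ref{thm:jaggi}, the number $2q+1$ cannot be replaced by $q$.

\appendices
\section{Proof of Theorem~\ref{thm:C} (Construction C)}\label{app:C}

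We write $\alpha_{v,i},\beta_{v,i},\gamma_{v,i}$ for the entries in the copy of the arrow design belonging to $v$. When the clause $C$ is fixed, we abbreviate $\iota(v,C)$ to $\iota_v$.

\begin{itemize}
\item \textit{The patterns are matchable}: For the patterns of Step-b, this was shown in Section~\ref{sec:arrow}.

Let $C$ be a clause with $\ell$ variables. The set $K_C$ has $\ell(n+1)$ columns, all supported on the $\ell(n+1)$ rows of the variables in $V(C)$. Pick $v_0\in V(C)$. Assign row $(v_0,0)$ to $z_{v_0,\iota_{v_0}}$, and row $(v_0,\iota_{v_0})$ to $d_C$. For each $v\in V(C)\setminus\{v_0\}$, assign row $(v,\iota_v)$ to $z_{v,\iota_v}$, and row $(v,0)$ to one of the $\ell-1$ columns $f_{C,j}$. Finally, for all $v\in V(C)$, assign row $(v,3-\iota_v)$ to $y_v$, and row $(v,i)$ to $e_{v,i}$ for $i\geq3$.

By Property P2, the row sets of the clauses in one class partition the rows. Hence the patterns of Step-d have the right size and are matchable.

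\item \textit{Structure of the submatrices}: The submatrix of each pattern is block diagonal, with square blocks. There is one block $E_S^v$ per variable in Step-b, and one block $K_C$ per clause of the class in Step-d. So $H$ is a realization iff all these blocks are non-singular.

Consider the block $K_C$. The column $e_{v,i}$ has only one permitted entry. The row $(v,3-\iota_v)$ also has only one permitted entry in this block, namely $\gamma_{v,3-\iota_v}$. Expanding along these columns and rows, we find that the determinant of the block is
\begin{equation}\label{eq:clause}
\pm\det B_C\cdot\prod_{v\in V(C)}\Big(\gamma_{v,3-\iota_v}\prod_{i=3}^{n}H_{(v,i),\,e_{v,i}}\Big).
\end{equation}
Here $B_C$ is the $2\ell\times2\ell$ submatrix on the rows $(v,0)$ and $(v,\iota_v)$, and the columns $z_{v,\iota_v}$, $d_C$ and $f_{C,j}$, where $v\in V(C)$ and $j\in[\ell-1]$.

\item \textit{A realization gives a satisfying assignment}: Let $H$ be a realization over $\F_q$, and fix a variable $v$. The blocks $E_S^v$ are non-singular. By part 3) of Theorem~\ref{thm:arrow}, the elements
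\[
x_{v,i}=-\gamma_{v,i}\alpha_{v,i}/\beta_{v,i},\qquad i\in[n],
\]
satisfy Condition Z for $\cF^\circ$. As $n=k+1$, they are linearly dependent over $\F_2$, so some non-empty subset has sum zero. This subset must be $\{1\}$ or $\{2\}$. Hence $x_{v,1}=0$ or $x_{v,2}=0$.

By Property P3 and \eqref{eq:clause}, both $\gamma_{v,1}$ and $\gamma_{v,2}$ are non-zero. It follows that
\begin{equation}\label{eq:exclusive}
\alpha_{v,1}\,\alpha_{v,2}=0 .
\end{equation}
Declare $v$ to be true iff $\alpha_{v,1}\neq0$.

Now let $C$ be a clause with $\ell$ variables. If $\alpha_{v,\iota_v}=0$ for every $v\in V(C)$, then the $\ell$ columns $z_{v,\iota_v}$ and the column $d_C$ all vanish outside the $\ell$ rows $(v,\iota_v)$. This makes $B_C$ singular, contrary to \eqref{eq:clause}. So $\alpha_{v,\iota_v}\neq0$ for some $v\in V(C)$. If $\iota_v=1$, then $v$ is true. If $\iota_v=2$, then $v$ is false, by \eqref{eq:exclusive}. In both cases, $C$ is satisfied.

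\item \textit{A satisfying assignment gives a realization}: Let $\omega_1,\ldots,\omega_k$ be a basis of $\F_q$ over $\F_2$. Put
\[
(x_{v,1},\ldots,x_{v,n})=
\begin{cases}
(\omega_1,0,\omega_2,\ldots,\omega_k),&\text{if $v$ is true},\\
(0,\omega_1,\omega_2,\ldots,\omega_k),&\text{if $v$ is false}.
\end{cases}
\]
The only non-empty subset with sum zero is $\{2\}$ in the first case, and $\{1\}$ in the second. So Condition Z holds for $\cF^\circ$. Set $\alpha_{v,i}=-x_{v,i}$ and $\beta_{v,i}=\gamma_{v,i}=1$, and let the entry of each $e_{v,i}$ be $1$. As in the proof of Theorem~\ref{thm:arrow}, all the blocks $E_S^v$ are non-singular.

For each clause $C$, choose $v_0\in V(C)$ whose literal in $C$ is true. Then $\alpha_{v_0,\iota_{v_0}}\neq0$. Let $d_C$ be the unit vector at row $(v_0,\iota_{v_0})$, and let the columns $f_{C,j}$ be the unit vectors at the rows $(v,0)$ with $v\in V(C)\setminus\{v_0\}$. After reordering, $B_C$ is block diagonal, with the blocks
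\[
\begin{bmatrix}\alpha_{v_0,\iota_{v_0}}&0\\1&1\end{bmatrix}
\qquad\text{and}\qquad
\begin{bmatrix}\alpha_{v,\iota_v}&1\\1&0\end{bmatrix},\quad v\neq v_0 .
\]
These are non-singular. By \eqref{eq:clause}, every block $K_C$ is non-singular, and $H$ is a realization.

\item \textit{Complexity}: By Lemma~\ref{lem:network}, the network is solvable over $\F_q$ iff $\Phi$ is satisfiable. It can be built from the 3-SAT instance in polynomial time, so the problem is NP-hard. The problem is in NP, since the coefficients of a scalar linear code can be guessed, and the rank at each receiver can be checked by Gaussian elimination. \hfill$\square$
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ACLY} R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung, ``Network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~4, 2000.

\bibitem{LYC} S.-Y.~R. Li, R.~W. Yeung, and N.~Cai, ``Linear network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~2, 2003.

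\bibitem{SYLL} Q.~T. Sun, X.~Yin, Z.~Li, and K.~Long, ``Multicast network coding and field sizes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015; arXiv:1401.3075.

\bibitem{KSK} M.~N. Krishnan, D.~Shukla, and P.~V. Kumar, ``Low field-size, rate-optimal streaming codes for channels with burst and random erasures,'' arXiv:1903.06210, 2019.

\bibitem{KM} R.~Koetter and M.~M\'edard, ``An algebraic approach to network coding,'' \emph{IEEE/ACM Trans. Netw.}, vol.~11, no.~5, 2003.

\bibitem{Ho} T.~Ho, M.~M\'edard, R.~Koetter, D.~R. Karger, M.~Effros, J.~Shi, and B.~Leong, ``A random linear network coding approach to multicast,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~10, 2006.

\bibitem{Jaggi} S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and L.~M. G.~M. Tolhuizen, ``Polynomial time algorithms for multicast network code construction,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~6, 2005.

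\bibitem{FRT} M.~Feder, D.~Ron, and A.~Tavory, ``Bounds on linear codes for network multicast,'' \emph{Electron. Colloq. Comput. Complexity}, Rep. TR03-033, 2003.

\bibitem{LL} A.~Rasala Lehman and E.~Lehman, ``Complexity classification of network information flow problems,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2004.

\bibitem{FS} C.~Fragouli and E.~Soljanin, ``Information flow decomposition for network coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~3, 2006.

\bibitem{SLL} Q.~T. Sun, S.-Y.~R. Li, and Z.~Li, ``On base field of linear network coding,'' arXiv:1510.02305, 2015.

\bibitem{EW} T.~Etzion and A.~Wachter-Zeh, ``Vector network coding based on subspace codes outperforms scalar linear network coding,'' arXiv:1604.03292, 2016.

\bibitem{ZF} Q.~Zhou and F.-W. Fu, ``On the minimum field size of network MDS codes for generalized combination networks,'' arXiv:2608.03209, 2026.

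\bibitem{Anderson} S.~E. Anderson, W.~Halbawi, N.~Kaplan, H.~H. L\'opez, F.~Manganiello, E.~Soljanin, and J.~Walker, ``Representations of the multicast network problem,'' arXiv:1701.05944, 2017.

\bibitem{HKY} N.~J.~A. Harvey, D.~R. Karger, and S.~Yekhanin, ``The complexity of matrix completion,'' in \emph{Proc. ACM-SIAM Symp. Discrete Algorithms}, 2006.

\bibitem{GGY} S.~Gopi, V.~Guruswami, and S.~Yekhanin, ``Maximally recoverable LRCs: A field size lower bound and constructions for few heavy parities,'' arXiv:1710.10322, 2017.

\bibitem{Alon} N.~Alon, ``Combinatorial Nullstellensatz,'' \emph{Combin. Probab. Comput.}, vol.~8, 1999.

\bibitem{Olson} J.~E. Olson, ``A combinatorial problem on finite abelian groups, I,'' \emph{J. Number Theory}, vol.~1, 1969.

\bibitem{CR} H.~H. Crapo and G.-C. Rota, \emph{On the Foundations of Combinatorial Theory: Combinatorial Geometries}. MIT Press, 1970.

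\bibitem{BB} R.~C. Bose and R.~C. Burton, ``A characterization of flat spaces in a finite geometry and the uniqueness of the Hamming and the MacDonald codes,'' \emph{J. Combin. Theory}, vol.~1, 1966.

\bibitem{DFZ} R.~Dougherty, C.~Freiling, and K.~Zeger, ``Insufficiency of linear coding in network information flow,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~8, 2005.

\bibitem{Tovey} C.~A. Tovey, ``A simplified NP-complete satisfiability problem,'' \emph{Discrete Appl. Math.}, vol.~8, no.~1, 1984.

\end{thebibliography}

\end{document}
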